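\documentclass[10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Fixed points and the uniqueness of generalized Fermat groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $p\geq 0$, and let $k,n\geq 2$ satisfy $(k-1)(n-1)>2$. If $p>0$, suppose that $p$ does not divide $k$ and that $k-1$ is not a power of $p$. Hidalgo, Kontogeorgis, Leyton-\'Alvarez and Paramantzoglou showed that a generalized Fermat curve of type $(k,n)$ over $K$ carries only one generalized Fermat group of that type, and that its automorphisms are given by monomial matrices. We give a short, self-contained proof. The main observation is that an automorphism of a non-planar curve of degree $d$ which fixes $d$ points has collinear orbits.
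\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p\geq 0$, and $k,n\geq 2$ are integers with $k\neq 0$ in $K$. Let $X$ be a non-singular irreducible projective curve over $K$. A subgroup $H\cong{\mathbb Z}_k^n$ of $\Aut(X)$ is a \emph{generalized Fermat group of type $(k,n)$} if $X/H\cong\PP^1$ and the quotient map has exactly $n+1$ branch values, all of order $k$. One then calls $X$ a \emph{generalized Fermat curve} and $(X,H)$ a \emph{generalized Fermat pair}. Such a curve has a model in $\PP^n$ cut out by $n-1$ diagonal equations of degree $k$.

The main theorem of \cite{HKLP}, recalled below as Theorem \ref{main}, says that $H$ is unique when $(k-1)(n-1)>2$, provided that for $p>0$ the number $k-1$ is not a power of $p$. This reduces the computation of $\Aut(X)$ to a question about $n+1$ points of $\PP^1$. The difficulty is that an automorphism is not known beforehand to be linear. In dimension at least two one can appeal to the Picard group \cite{Kon,HHL}, and for complete intersection curves in $\PP^3$ to the work of Ciliberto and Lazarsfeld \cite{CL}. For curves of higher codimension, the authors of \cite{DLP} report that they know of no analogue of that work.

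The argument of \cite{HKLP} (we follow the 2014 version) shows that the linear automorphisms form a normal subgroup of $\Aut(X)$, and then determines this subgroup. It next proves uniqueness inside the subgroup by induction on $n$, using the finite abelian subgroups of ${\rm PGL}_2(K)$ and earlier results as initial cases.

Our strategy for $n\geq 3$ is to bypass linearity. A generalized Fermat group is generated by elements of order $k$ with $k^{n-1}$ fixed points, and $k^{n-1}$ is also the degree of the model. We show directly that every such automorphism is diagonal. For $k\geq 3$, a $3\times 3$ determinant shows that its orbits lie on lines, and on each of these lines two coordinates must be proportional. For $k=2$, a count of fixed points suffices. The plane case $n=2$ is classical, and we include its proof. There is no induction and no classification of groups, and nothing is assumed beyond Kummer theory and textbook facts on curves.

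In Section \ref{sec:main} we recall the model and state the theorem. Section \ref{sec:lemmas} contains two lemmas, and Section \ref{sec:proof} the proof.

\section{Main result}\label{sec:main}

\subsection{The fiber product model}
Let $a_1=0$, $a_2=1$, $a_3,\ldots,a_n$ be distinct elements of $K$, and let $C\subset\PP^n$ be defined by
\[
f_j:=a_jx_0^k+x_1^k+x_j^k=0,\qquad j=2,\ldots,n.
\]
This is the curve $C^k(\lambda_1,\ldots,\lambda_{n-2})$ of \cite{GHL,HKLP}, with $\lambda_i=a_{i+2}$. Let $\varphi_j$ multiply $x_j$ by a primitive $k$-th root of unity, and put $H_0=\langle\varphi_0,\ldots,\varphi_n\rangle\cong{\mathbb Z}_k^n$. The map $\pi=-(x_1/x_0)^k\colon C\to\PP^1$ satisfies
\[
[x_0^k:x_1^k:x_2^k:\cdots:x_n^k]=[1:-\pi:\pi-a_2:\cdots:\pi-a_n].
\]
The following facts can be read off from this identity.
\begin{enumerate}
\item[(a)] At most one coordinate vanishes at any point of $C$. Hence $C$ is non-singular by the Jacobian criterion, and it has degree $k^{n-1}$.
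\item[(b)] For $i\neq j$, the function $(x_i/x_j)^k$ is a M\"obius transform of $\pi$.
\item[(c)] The fibers of $\pi$ are the $H_0$-orbits. Those with fewer than $k^n$ points are the sets $D_j=C\cap\{x_j=0\}$. Each $D_j$ consists of $k^{n-1}$ points, all fixed by $\varphi_j$. In particular, $D_j$ is the divisor of $x_j$.
\end{enumerate}

The next statement is known \cite{GHL,HKLP}; we recall why it holds.

\begin{proposition}\label{model}
The curve $C$ is irreducible and spans $\PP^n$, and $(C,H_0)$ is a generalized Fermat pair of type $(k,n)$. Every pair of this type is isomorphic to $(C,H_0)$ for some $a_3,\ldots,a_n$.
\end{proposition}

\begin{proof}
The classes of $t-a_1,\ldots,t-a_n$ generate a subgroup $B_0\cong{\mathbb Z}_k^n$ of $K(t)^*/K(t)^{*k}$. By Kummer theory, their $k$-th roots generate an extension of $K(t)$ of degree $k^n$. So $C$ is irreducible and has this function field, with $t=\pi$. The functions $x_j/x_0$ belong to distinct characters of $H_0$, so they are linearly independent. By (c), the pair has type $(k,n)$.

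Given any pair $(X,H)$, choose a coordinate $t$ on $X/H$ in which the branch values are $\infty,a_1,\ldots,a_n$. The Kummer extension $K(X)/K(t)$ corresponds to a subgroup $B$ of $K(t)^*/K(t)^{*k}$ of order $k^n$. Away from the branch values, every element of $B$ has valuation divisible by $k$. Thus $B\subset B_0$, and so $B=B_0$.
\end{proof}

\subsection{Automorphisms of generalized Fermat curves}
Uniqueness was first known in special cases. For $n=2$ it follows from the work of Tzermias \cite{Tze} and Leopoldt \cite{Leo}. Over ${\mathbb C}$, it was obtained for $k=2$, $n=4,5$ in \cite{CGHR}, and for $k\geq3$, $n=3$ in \cite{FGHL}, where the general statement was conjectured. None of these results is used below.

\begin{theorem}[\cite{HKLP}]\label{main}
Assume that $(k-1)(n-1)>2$ and, if $p>0$, that $k$ is prime to $p$ and $k-1$ is not a power of $p$. Then $C$ has no generalized Fermat group of type $(k,n)$ other than $H_0$. Furthermore, every automorphism of $C$ is induced by a matrix with exactly one non-zero entry in each row and each column.
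\end{theorem}

\begin{remark}
The proof also covers $k=2$ in every odd characteristic. This case is excluded in \cite{HKLP}, because $k-1=p^0$.
\end{remark}

\section{Collinear orbits and powers of linear forms}\label{sec:lemmas}

\subsection{Automorphisms with many fixed points}
It is classical to bound the number of fixed points of an automorphism $\psi$ by counting the zeros of $f-f\circ\psi$; see \cite[V.1]{FK}. The following lemma is a version of this argument with three points instead of two. The determinant is in the spirit of St\"ohr and Voloch \cite{SV}, with $\psi$ in place of the Frobenius map. We stress that $\psi$ is not assumed to be linear.

\begin{lemma}\label{collinear}
Let $X\subset\PP^n$ be a non-singular irreducible curve of degree $d$ which is not contained in a plane. If $\psi\in\Aut(X)$ fixes at least $d$ points, then $P$, $\psi(P)$, $\psi^2(P)$ are collinear for every $P\in X$.
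\end{lemma}

\begin{proof}
Let $x=(x_0,\ldots,x_n)$, and consider the matrix with rows $x$, $\psi^*x$, $(\psi^2)^*x$. Its $3\times 3$ minors are sections of the line bundle
\[
\mathcal{O}_X(1)\otimes\psi^*\mathcal{O}_X(1)\otimes(\psi^2)^*\mathcal{O}_X(1),
\]
which has degree $3d$. We must show that they are all zero.

Let $Q$ be a fixed point of $\psi$, with local parameter $z$. Divide $x$ by a coordinate which does not vanish at $Q$, and write the result as $v_0+v_1z+O(z^2)$ with $v_0,v_1\in K^{n+1}$. The three rows become
\[
v_0+v_1z_i+O(z^2),\qquad z_i=z\circ\psi^i=O(z),\qquad i=0,1,2.
\]
Expand their exterior product. A non-zero term contains each of $v_0$ and $v_1$ at most once, so it has order at least $0+1+2=3$ at $Q$.

Let $D$ be the sum of $d$ distinct fixed points. Every minor vanishes on $3D$, so every non-zero minor has divisor exactly $3D$. Suppose that some minor is non-zero. Then all the others are constant multiples of it. For $P\notin D$, the minors are the Pl\"ucker coordinates of the plane spanned by $P$, $\psi(P)$, $\psi^2(P)$. This plane is therefore independent of $P$, and so it contains $X$, a contradiction.
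\end{proof}

\subsection{Powers of linear forms}
Suppose that $k\geq3$ and, if $p>0$, that $k-1$ is not a power of $p$. As in \cite{HKLP}, this hypothesis enters only through the existence of an integer $q$ such that
\begin{equation}\label{binom}
0<q<k-1\qquad\text{and}\qquad\binom{k-1}{q}\neq0\ \text{ in }K.
\end{equation}
For $p=0$ take $q=1$. For $p>0$ take the largest power $q$ of $p$ dividing $k-1$, and use $(1+T)^{k-1}=(1+T^q)^{(k-1)/q}$.

\begin{lemma}\label{powers}
Under these assumptions, the $k$-th powers of four pairwise linearly independent binary linear forms are linearly independent.
\end{lemma}

\begin{proof}
After a change of variables and rescaling, the forms are $r$, $s$, $r+bs$, $r+cs$, with $b,c$ distinct and non-zero. Suppose that
\[
\alpha_1r^k+\alpha_2s^k+\beta(r+bs)^k+\gamma(r+cs)^k=0.
\]
Since $(k-q)\binom{k}{q}=(q+1)\binom{k}{q+1}=k\binom{k-1}{q}$, both $\binom{k}{q}$ and $\binom{k}{q+1}$ are non-zero in $K$. The terms of degree $q$ and $q+1$ in $s$ then give
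\[
\beta b^q+\gamma c^q=0,\qquad \beta b^{q+1}+\gamma c^{q+1}=0.
\]
Hence $\beta=\gamma=0$, and then $\alpha_1=\alpha_2=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $H<\Aut(C)$ be a generalized Fermat group of type $(k,n)$. By Proposition \ref{model} and (c), applied to the pair $(C,H)$, the group $H$ is generated by automorphisms of order $k$ with at least $k^{n-1}$ fixed points. Let $\psi$ be one of them. Since $|H|=|H_0|$, the equality $H=H_0$ follows once we know that $\psi\in H_0$. The inequality $(k-1)(n-1)>2$ leaves three cases.

\subsection{The case $k\geq3$, $n\geq3$}
For all but finitely many $P\in C$, the $\psi$-orbit of $P$ consists of $k$ distinct points. By Lemma \ref{collinear}, any three consecutive points of this orbit are collinear, so the whole orbit lies on a line $\ell$.

The restrictions of $f_2$ and $f_3$ to $\ell$ are binary forms of degree $k$ with $k$ distinct common zeros, so they are linearly dependent. This gives a non-trivial linear relation among $x_0^k,x_1^k,x_2^k,x_3^k$ on $\ell$. By Lemma \ref{powers}, two coordinates $x_i,x_j$ are linearly dependent on $\ell$. By (a), the point $[x_i:x_j]\in\PP^1$ is defined at $P$ and at $\psi(P)$, and it is the same at both. By (b) and (c), we get $\psi(P)=h(P)$ for some $h\in H_0$. One element $h$ must serve for infinitely many points $P$, and then $\psi=h$.

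\subsection{The case $k=2$, $n\geq4$}
Suppose that $\psi\notin H_0$. For $h\in H_0$, let $N(h)\geq0$ be the intersection number of the graphs of $h$ and $\psi$ in $C\times C$. By the choice of $\psi$, we have $N(1)\geq2^{n-1}$.

Let $A<H_0$ be a subgroup with quotient map $\rho\colon C\to C/A\cong\PP^1$. The pull-back under $\rho\times\rho$ of the diagonal of $\PP^1\times\PP^1$ is the sum of the graphs of the elements of $A$. The diagonal has bidegree $(1,1)$, so its pull-back has degree $2\deg\rho$ on the graph of $\psi$. This yields the classical coincidence formula
\begin{equation}\label{coincidence}
\sum_{h\in A}N(h)=2|A|.
\end{equation}

The elements of $H_0$ are sign changes of the coordinates. For a set $S$ of three indices, let $A_S$ consist of those whose three signs in the positions $S$ agree; it has order $2^{n-2}$. The projection to the coordinates in $S$ is $A_S$-invariant. By (a) and (b) it maps $C$ onto a non-singular conic, and its degree is $2^{n-1}/2=|A_S|$. Thus $C/A_S\cong\PP^1$, and \eqref{coincidence} gives
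\[
\sum_{h\in A_S}N(h)=2^{n-1}\leq N(1).
\]
Hence $N(1)=2^{n-1}$, and $N(h)=0$ for every other $h\in A_S$. Among $n+1\geq5$ signs, some three agree, so the groups $A_S$ cover $H_0$. Therefore $\sum_{h\in H_0}N(h)=2^{n-1}$. But \eqref{coincidence} with $A=H_0$ says that this sum is $2^{n+1}$, a contradiction.

\subsection{The case $n=2$, $k\geq4$}
Here we prove $H=H_0$ by two known arguments. The first is the usual proof that a smooth plane curve of degree at least $4$ has only one plane embedding (see, for instance, Voloch's proof in the appendix of \cite{FS}). The second is the differentiation used in \cite{Kon,HKLP}.

By Proposition \ref{model}, there is a second embedding $[y_0:y_1:y_2]$ of $C$ onto the Fermat curve, in which $H$ multiplies the coordinates by $k$-th roots of unity. The divisor $E$ of any $y_i$ consists of $k$ distinct points, and $h^0(E)\geq3$. Since $\omega_C=\mathcal{O}_C(k-3)$, the Riemann--Roch theorem shows that $E$ imposes at most $k+1-h^0(E)\leq k-2$ conditions on forms of degree $k-3$ in $x_0,x_1,x_2$.

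Suppose that $E$ is not collinear in the original embedding. Choose distinct points $P_1,\ldots,P_{k-1}\in E$ with $P_1,P_2,P_{k-1}$ not collinear. For each $m\leq k-1$, some union of $k-3$ lines contains $P_1,\ldots,P_{m-1}$ and misses $P_m$. Indeed, one line for each point suffices when $m<k-1$, and for $m=k-1$ we use a single line for $P_1$ and $P_2$. So $E$ imposes at least $k-1$ conditions, a contradiction.

Thus the divisor of each $y_i$ is cut out by a line, and we may take $y_0,y_1,y_2$ to be independent linear forms in $x_0,x_1,x_2$. Then $\sum y_i^k$ is a scalar multiple of $\sum x_j^k$. Applying $\partial/\partial y_i$, we find that $y_i^{k-1}$ is a linear combination of $x_0^{k-1},x_1^{k-1},x_2^{k-1}$. If $y_i$ involved two variables $x_j$ and $x_l$, then by \eqref{binom} the monomial $x_j^qx_l^{k-1-q}$ would occur in $y_i^{k-1}$. So each $y_i$ is a multiple of a single $x_j$, and $H=H_0$.

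\subsection{Conclusion of the proof of Theorem \ref{main}}
We have shown that $H_0$ is unique. Let $\sigma\in\Aut(C)$. Then $\sigma H_0\sigma^{-1}$ is a generalized Fermat group of type $(k,n)$, so it equals $H_0$. Hence $\sigma$ permutes the $H_0$-orbits, and by (c) there is a permutation $\tau$ of $\{0,\ldots,n\}$ with $\sigma^*D_j=D_{\tau(j)}$. The functions $(x_j/x_0)\circ\sigma$ and $x_{\tau(j)}/x_{\tau(0)}$ have the same divisor, so they differ by a factor $c_j\in K^*$. Therefore
\[
\sigma([x_0:\cdots:x_n])=[c_0x_{\tau(0)}:\cdots:c_nx_{\tau(n)}],
\]
which is the second assertion of the theorem. \qed

\end{document}
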